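\documentclass[12pt,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{A short construction of a Cantor set in the unit sphere in
$\mathbb{C}^2$ with large polynomial hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
J\"oricke proved that the polynomial hull of a Cantor set in the unit sphere
in $\CC^2$ can contain a concentric ball of any prescribed radius less than
one. We give a short proof. Three very thin tubes around complex lines suffice
to catch a given point in the hull. If the lines are taken from a lattice,
their tubes in the sphere are disjoint for an arithmetic reason. Baire's
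theorem does the rest. The Cantor set can be chosen to have Hausdorff
dimension one.
\end{abstract}

A totally disconnected compact set can have a large polynomial hull. The first
Cantor set in $\CC^2$ that is not polynomially convex is due to Rudin
\cite{R}. Vitushkin \cite{V} found one whose polynomial hull has interior
points, and Henkin did the same for the rational hull; see Izzo \cite{I} for
this history and for extensions to $\CC^n$. J\"oricke \cite{J2} gave examples
in $\CC^n$ of Hausdorff dimension one whose polynomial hulls have interior
points.

Inside the unit sphere there is a topological obstruction. By a line of
argument that goes back to Forstneri\v c and Stout \cite{FS}, a tame Cantor
set in the unit sphere in $\CC^2$ is polynomially convex (see theorem a in
\cite{J1} and the references there). J\"oricke \cite{J1} showed that this
fails badly for wild Cantor sets. A related question of Vitushkin, still open
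in \cite{J1}, was then settled by Orevkov \cite{O}: an algebraic curve through
the origin can meet the sphere in arbitrarily short components only. The aim of
this note is a short proof of J\"oricke's theorem.

Let $\BB^2$ be the open unit ball in $\CC^2$, let $S=\partial\BB^2$, and write
$\langle z,v\rangle=z_1\bar v_1+z_2\bar v_2$. The polynomial hull of a compact
set $K$ is
\[
\hat K=\{z\in\CC^2:|p(z)|\le\max_K|p|\ \mbox{ for all polynomials }p\}.
\]
A Cantor set is a non-empty totally disconnected compact set without isolated
points.

\head{Theorem (J\"oricke \cite{J1}).} {\it Let $0<\beta<1$. Then there is a
Cantor set $E\subset S$ with $\overline{\beta\BB^2}\subset\hat E$.}

\medskip
We keep the basic idea of \cite{J1}, which is to use thin tubes around the
circles that complex lines cut out of $S$, and to estimate their joint hull by
multiplying the equations of the lines. The main lemma of \cite{J1} does this
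for two lines. Small circles obtained from almost tangent lines, and a lattice
of parallel lines, are also used there. Most of the work in \cite{J1} (lemmas
2 and 3 and propositions 1 to 4) goes into placing the tubes so that they are
small and disjoint and yet thick enough to give a large hull.

Two changes remove that work. We use three lines instead of two, which allows
much thinner tubes. And we take all lines from one arithmetic family, in which
tubes as thin as these cannot meet. The nested induction of \cite{J1} is then
replaced by the standard category argument which shows that a typical compact
set is a Cantor set. No result of \cite{J1} is used. I know \cite{J2} only by
its statement, and I claim no priority for the use of more than two factors.

The only fact needed from complex analysis is the maximum principle on complex
curves (see e.g.\ \cite{C}), in the following form. If $P$ is a non-constant
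polynomial on $\CC^2$ and $z\in\BB^2$, then
\begin{equation}\label{max}
z \mbox{ lies in the polynomial hull of } \{w\in S:P(w)=P(z)\}.
\end{equation}

The tubes depend on a large real parameter $R$. For a vector $v\in\CC^2$ and a
Gaussian integer $m\in\ZZ[i]$ put
\[
f_{v,m}(w)=R\langle w,v\rangle-m,\qquad
T_{v,m}=\{w\in S:|f_{v,m}(w)|\le R^{-3/2}\}.
\]

\head{Main lemma.} {\it Let $V\subset\QQ[i]^2$ be a finite set of vectors,
pairwise linearly independent over $\CC$, and let $0<\eta<1$. There are
arbitrarily large $R$ with the following two properties.

\smallskip\noindent
a) The tubes $T_{v,m}$, $(v,m)\in V\times\ZZ[i]$, are pairwise disjoint.

\smallskip\noindent
b) Let $v_1,v_2,v_3\in V$ be distinct and let $m_1,m_2,m_3\in\ZZ[i]$. If
$|z|\le1-\eta$ and $|f_{v_j,m_j}(z)|\le1$ for $j=1,2,3$, then $z$ lies in the
polynomial hull of $T_{v_1,m_1}\cup T_{v_2,m_2}\cup T_{v_3,m_3}$.}

\head{Proof of the main lemma.} For distinct $u,v\in V$ the linear map
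$x\mapsto(\langle x,u\rangle,\langle x,v\rangle)$ is invertible, and the
matrix of its inverse has entries in $\QQ[i]$. Since $V$ is finite, there are
a constant $C>0$ and a positive integer $D$ such that for all distinct
$u,v\in V$ and all $x\in\CC^2$
\begin{gather}
|x|\le C\max\big(|\langle x,u\rangle|,|\langle x,v\rangle|\big),\label{norm}\\
Dx\in\ZZ[i]^2\quad\mbox{whenever}\quad
\langle x,u\rangle,\langle x,v\rangle\in\ZZ[i].\label{den}
\end{gather}
We take $R$ with $D^2R^2\in\ZZ+\frac12$, and large in terms of $C$, $D$ and
$\eta$.

a) Let $w\in T_{u,m}\cap T_{v,n}$. If $u=v$, then $|m-n|\le2R^{-3/2}<1$, so
$m=n$. If $u\ne v$, let $q$ be the point with $\langle q,u\rangle=m$ and
$\langle q,v\rangle=n$. By (\ref{den}) the number $D^2|q|^2$ is an integer,
and by (\ref{norm}) we have $|Rw-q|\le CR^{-3/2}$. Since $|Rw|=R$, this gives
\[
\frac1{2D^2}\le\big|R^2-|q|^2\big|\le CR^{-3/2}\,\big(2R+CR^{-3/2}\big),
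\]
which is false for large $R$.

b) Write $f_j=f_{v_j,m_j}$ and $P=f_1f_2f_3$, so that $|P(z)|\le1$. Let
$w\in S$. Then $|w-z|\ge\eta$, and $f_j(w)-f_j(z)=R\langle w-z,v_j\rangle$. By
(\ref{norm}), for $j\ne k$ and large $R$,
\[
\max\big(|f_j(w)|,|f_k(w)|\big)\ge\frac{R\eta}{C}-1\ge R^{3/4}.
\]
So at least two of the three numbers $|f_j(w)|$ are at least $R^{3/4}$. If
$P(w)=P(z)$, the remaining one is at most $R^{-3/2}$, that is, $w$ lies in one
of the three tubes. Now apply (\ref{max}). \done

\noindent{\bf Remark 1.} {\it This shows why a third line helps. The argument
for a) tolerates a bound $|f_{v,m}|\le c/R$ only if $c$ is small. With two
factors the argument for b) needs such a bound with $c$ large. With three
factors it needs only a bound of order $R^{-2}$, and the exponent $3/2$ fits
in between.}

\medskip
The next proposition breaks an arbitrary compact subset of the sphere into
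small pieces, at the cost of shrinking its hull slightly. We write $d$ for the
Hausdorff distance.

\head{Proposition.} {\it Let $K\subset S$ be non-empty and compact, and let
$0<\eta<\frac12$. There is a set $F\subset S$ which is a finite union of
pairwise disjoint compact sets, each with diameter in $(0,6\sqrt\eta\,]$, such
that}
\[
d(F,K)\le3\sqrt\eta\qquad\mbox{\it and}\qquad(1-\eta)\hat K\subset\hat F.
\]

\head{Proof of the proposition.} Choose a finite set $V\subset\QQ[i]^2$ of
pairwise linearly independent vectors such that every point of $S$ is within
distance $\eta$ of three of them. (Cover $S$ by finitely many open balls of
radius $\eta/2$ and pick three rational points in each, one at a time, avoiding
the complex lines spanned by the earlier ones.) Take $R>2/\eta$ as in the main
lemma.

Let $\zeta\in K$ and put $z=(1-\eta)\zeta$. Choose distinct
$v_1,v_2,v_3\in V$ with $|v_j-\zeta|\le\eta$, and let $m_j$ be a Gaussian
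integer nearest to $R\langle z,v_j\rangle$. Then $f_j=f_{v_j,m_j}$ satisfies
$|f_j(z)|\le1$. Let $F$ be the union of the three tubes $T_j=T_{v_j,m_j}$,
taken over all $\zeta\in K$. Only finitely many tubes occur, because
$|m_j|\le2R+1$, and they are pairwise disjoint by a). By b) we have
$(1-\eta)K\subset\hat F$. Taking hulls gives $(1-\eta)\hat K\subset\hat F$.

It remains to see that each $T_j$ contains more than one point and lies within
distance $3\sqrt\eta$ of its point $\zeta$. The distance from $z$ to the line
$\{f_j=0\}$ is $|f_j(z)|/(R|v_j|)\le2/R<\eta$. So this line meets $\BB^2$, and
$T_j$ contains a circle. If $w\in T_j$, then
$R|\langle z-w,v_j\rangle|=|f_j(z)-f_j(w)|\le2$. Therefore
\[
|\langle z-w,\zeta\rangle|\le\frac2R+|z-w|\,|\zeta-v_j|\le3\eta,
\]
and
\[
|w-\zeta|^2=2\,\mathrm{Re}\langle\zeta-w,\zeta\rangle
=2\eta+2\,\mathrm{Re}\langle z-w,\zeta\rangle\le8\eta.
\]
Thus $|w-\zeta|<3\sqrt\eta$, as required. \done

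\noindent{\bf Proof of the theorem.} The non-empty compact subsets of $S$ form
a complete metric space under $d$. Let $\cal A$ consist of those $K$ for which
$\hat K\supset\overline{\gamma\BB^2}$ for some $\gamma>\beta$, and let
$\cal X$ be the closure of $\cal A$. Then $\cal X$ is complete, and it is
non-empty since $S\in\cal A$. For each polynomial $p$ the number $\max_K|p|$
depends continuously on $K$. Hence $\hat K\supset\overline{\beta\BB^2}$ for
every $K\in\cal X$.

For $N=1,2,\dots$ let ${\cal G}_N$ consist of those $K\in\cal X$ which are
finite unions of pairwise disjoint compact sets, each with diameter in
$(0,1/N)$. The set ${\cal G}_N$ is open in $\cal X$. Indeed, if $d(K,K')$ is
less than half the least distance between the pieces of $K$, then $K'$ splits
into corresponding pieces, and the diameters change by at most $2d(K,K')$. The
set ${\cal G}_N$ is also dense in $\cal X$. Indeed, let $K\in\cal A$, with
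$\gamma$ as above. For all small $\eta$ we have $(1-\eta)\gamma>\beta$ and
$6\sqrt\eta<1/N$, and then the proposition gives a set
$F\in{\cal A}\cap{\cal G}_N$ with $d(F,K)\le3\sqrt\eta$.

By Baire's theorem there is a set $E\in\bigcap_N{\cal G}_N$. Every point of
$E$ lies in arbitrarily small subsets of $E$ which are open and closed in $E$
and contain more than one point. So $E$ is totally disconnected and has no
isolated points. It is a Cantor set, and $\hat E\supset\overline{\beta\BB^2}$
because $E\in\cal X$. \done

We end with a refinement which the theorem does not require. It places an
example like those of \cite{J2} in the sphere.

\head{Remark 2.} {\it The set $E$ can be chosen to have Hausdorff dimension
one.}

\medskip
Fix $N$ and put $k=3N$. In the definition of $T_{v,m}$ replace $R^{-3/2}$ by
$R^{-3(k-1)/4}$. Part a) of the main lemma remains true, since the tubes have
not become larger. Part b) holds with $k$ vectors in place of three, since at
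each point of $S$ at least $k-1$ of the $k$ factors have modulus at least
$R^{3/4}$. So the proof of the proposition goes through, with $k$ vectors of
$V$ near each point of $S$.

Keep $K$, $\eta$ and $V$ fixed, let $R$ be large, and put
$\ep=R^{-1-3(k-1)/4}=R^{-(9N+1)/4}$. The set $F$ consists of $O(R^2)$ tubes.
After a unitary change of coordinates each of them is contained in
\[
\big\{\big(w_1,e^{i\theta}\sqrt{1-|w_1|^2}\,\big):
|w_1-c|\le2\ep,\ \theta\in\mathbb R\big\}
\]
for some $c$ with $|c|\le1-\eta+2/R\le1-\eta/2$. It therefore lies within
$O(\ep)$ of a circle of radius at most one, and is covered by $O(1/\ep)$ open
balls of radius $O(\ep)$. The radii $r_\nu$ of all these balls satisfy
\[
\sum r_\nu^{1+1/N}=O(R^2\ep^{1/N})=O(R^{-1/4}).
\]
Now add to the definition of ${\cal G}_N$ the open condition that $K$ is
covered by finitely many open balls with $\sum r_\nu^{1+1/N}<1/N$. By the last
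estimate ${\cal G}_N$ is still dense, and every $E\in\bigcap_N{\cal G}_N$ has
Hausdorff dimension at most one. The dimension cannot be smaller, because
compact sets of zero length are polynomially convex (\cite{S}, section 1.6).

\end{document}
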